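\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathrm P}
\newcommand{\EE}{\mathrm E}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\iu}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{The first collision time of three stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For three independent symmetric $\alpha$-stable L\'evy processes on the line, with $\alpha\in(1,2)$ and arbitrary speeds, we prove that the probability of no collision before time $t$ is asymptotic to a constant multiple of $t^{-\theta}$, and we determine $\theta$ from the first zero of an explicit $3\times3$ determinant. This is the stable counterpart of Fisher's exponent $3/2$ for three vicious walkers. The proof rests on a linear system for a vector of Mellin transforms, indexed by the pair which collides. As applications, we decide when the mean collision time of identical particles is finite, exhibit a square-root singularity of $\theta$ at $\alpha=2$, and solve the capture problem with two predators.
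\end{abstract}

\noindent\textbf{Keywords:} stable processes, hitting times, vicious L\'evy flights, Mellin transform, self-similarity.\\
\textbf{AMS MSC:} 60G52, 60G18, 60J45.

\section{Introduction}

Let $X^1,X^2,X^3$ be independent symmetric stable L\'evy processes on $\RR$, with characteristic exponents $c_j|q|^\alpha$, $j=1,2,3$. We call the constants $c_j>0$ the \emph{speeds}. Two such particles can meet only if $\alpha>1$, and $\alpha=2$ gives Brownian motions. We therefore assume that $\alpha\in(1,2)$, and write $\beta=\alpha-1$.

Only the relative positions will matter. Put $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(-1,-1)$ and
\[
Y=X^1e_1+X^2e_2+X^3e_3=(X^1-X^3,\,X^2-X^3).
\]
This is a symmetric stable process in the plane, with characteristic exponent
\[
\Psi(\xi)=\sum_{j=1}^3c_j|\xi_j|^\alpha,\qquad \xi_j:=\xi\cdot e_j .
\]
Its law when started at $x$ is denoted by $\PP_x$. For $r>0$, the process $(rY_{r^{-\alpha}t})_{t\ge0}$ under $\PP_x$ has law $\PP_{rx}$; we refer to this as scaling.

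The process $Y$ lies on the line $\ell_j=\RR e_j$ exactly when the two particles other than $j$ coincide. Let $T_j$ be the hitting time of $\ell_j$, and let
\[
T=T_1\wedge T_2\wedge T_3
\]
be the \emph{first collision time}. The smallest distance between two particles in the configuration $x$ is $d(x)=\min(|x_1|,|x_2|,|x_1-x_2|)$, and we set $\OO=\{x:d(x)>0\}$. The problem is to find the rate of decay of $\PP_x(T>t)$ for $x\in\OO$.

\medskip\noindent
For Brownian particles the answer is classical. With equal speeds the probability is of order $t^{-3/2}$, as found by Fisher \cite{Fis}, and general speeds were treated by Fisher and Gelfand \cite{FG}. The arguments use the fact that continuous paths keep their order until they meet. Stable particles can jump over one another, so neither the reflection principle nor the reduction to a wedge is available.

For two stable particles, the collision time is the hitting time of zero for their difference, whose law is known; see Yano, Yano and Yor \cite{YYY} and Kuznetsov, Kyprianou, Pardo and Watson \cite{KKPW}. Its tail is asymptotic to a multiple of $t^{-\beta/\alpha}$ \cite[\S4.1]{KKPW}, so that
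\begin{equation}\label{e:pair}
\PP_x(T>t)\le C\,d(x)^\beta\,t^{-\beta/\alpha},\qquad x\in\OO,\ t>0 .
\end{equation}
The problem with more particles was introduced by Goncharenko and Gopinathan \cite{GG} under the name of \emph{vicious L\'evy flights}. They expanded the exponent to second order about $\alpha=1$ by a non-rigorous renormalisation group calculation. The same collision times govern coalescing stable particles and the stable web \cite{EMS,MRV}. To our knowledge, the three-particle exponent has not previously been determined for any $\alpha\in(1,2)$.

There is also related work in potential theory. Isozaki \cite{Iso} studied the hitting of a single line or half-line by planar stable processes. For the isotropic process in a cone, power-law asymptotics of the exit time are known \cite{BB,BPW}, with an exponent which is in general not explicit and is always smaller than one. In our setting the L\'evy measure is carried by the very lines to be avoided, and the exponent can exceed one.

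\medskip\noindent
Our approach comes from \cite{KKPW}. There, the Lamperti--Kiu representation \cite{CPR} reduces a hitting problem to a linear system for a vector of Mellin transforms, with one entry for each half-line, and the tail exponent is a zero of the determinant of the matrix exponent. The process $Y$ has a continuum of directions. However, if it is watched only while on the collision lines, it becomes a self-similar process on finitely many rays, and one may again hope for a finite matrix. We derive such a matrix directly; it plays the role of the inverse of the matrix exponent in \cite{KKPW}.

Three further ideas are borrowed. Equations of the same shape arise in the quantum three-body problem with zero-range forces \cite{STM,Dan}. Reading a persistence exponent from the Mellin transform of a hitting position is the strategy of Profeta and Simon \cite{PS}. The passage to a killed Ornstein--Uhlenbeck semigroup goes back to Breiman \cite{Bre}.

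\medskip\noindent
In section \ref{s:equal} we describe the result for equal speeds, where it takes the form of one scalar equation.

In section \ref{s:general} we treat arbitrary speeds. We find the Mellin transform of the position at the first collision, study the killed semigroup, and combine the two in Theorem \ref{t:main}, which is the main result.

Section \ref{s:app} contains applications: the mean collision time, the behaviour of the exponent as $\alpha$ approaches $1$ and $2$, and the capture of one particle by two others.

\section{The case of equal speeds}\label{s:equal}

Suppose that $c_1=c_2=c_3=1$, and define
\[
E(q)=1+|q|^\alpha+|1+q|^\alpha,\qquad k(q)=1-\frac1{E(q)}-\frac1{E(-q)},
\]
\[
A=\int_\RR\frac{\dd q}{E(q)},\qquad K(\mu)=\int_0^\infty k(q)\,q^{-1-\mu}\,\dd q,\quad 0<\mu<\alpha .
\]

\begin{lemma}\label{l:K}
The function $K$ is finite, positive and strictly convex on $(0,\alpha)$. It tends to infinity at both endpoints, and $2K(1)=A$.
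\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and the subadditivity of $u\mapsto u^{\alpha/2}$,
\[
(E(q)-1)(E(-q)-1)\ge\bigl(|q|^\alpha+|1-q^2|^{\alpha/2}\bigr)^2\ge1 .
\]
This is equivalent to $k(q)\ge0$. Moreover, $k(q)\sim q^\alpha/2$ as $q\downarrow0$ and $k(q)\to1$ as $q\to\infty$. These facts give every assertion except the last, which is a special case of Lemma \ref{l:G}(iii) below.
\end{proof}

The equation $2K(\mu)=A$ thus has exactly two roots in $(0,\alpha)$, counted with multiplicity, and one of them is $1$.

\begin{theorem}\label{t:equal}
Let $\mu_0$ be the other root of $2K(\mu)=A$, with $\mu_0=1$ if the root is double. Then, for every $x\in\OO$, there is a constant $h(x)\in(0,\infty)$ such that
\[
\PP_x(T>t)\sim h(x)\,t^{-\theta}\quad\text{as }t\to\infty,\qquad \theta=\frac{\alpha-1+\mu_0}{\alpha}.
\]
\end{theorem}

\begin{proof}
With equal speeds, the matrix \eqref{e:Gexplicit} below has diagonal entries $A$ and off-diagonal entries $-K(\mu)$. Its determinant is $(A-2K(\mu))(A+K(\mu))^2$. Since $K>0$, the claim follows from Theorem \ref{t:main}.
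\end{proof}

\section{The case of general speeds}\label{s:general}

We first introduce the matrix and show how it determines the position at the first collision. We then turn to the killed semigroup, and in the last subsection we link the two. Constants $C$ may change from line to line.

\subsection{The matrix}

Write $\omega=\omega(\vartheta)=(\cos\vartheta,\sin\vartheta)$ and $\omega_j=\omega\cdot e_j$. We integrate over the line $\{\xi_j=1\}$ with respect to either of the other two coordinates $\xi_i$. If $f$ is even and homogeneous of degree $-m$, the substitution $\xi=\omega/\omega_j$ gives
\begin{equation}\label{e:polar}
\int_{\{\xi_j=1\}}f=\int_0^\pi f(\omega)\,|\omega_j|^{m-2}\,\dd\vartheta ,
\end{equation}
because $\det(e_i,e_j)=\pm1$ for $i\ne j$. For $-\alpha<\Re\mu<0$ and $x\ne0$, define
\begin{equation}\label{e:U}
U_j(\mu;x)=\int_{\{\xi_j=1\}}\frac{|\xi\cdot x|^{-1-\mu}}{\Psi(\xi)}
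=\int_0^\pi\frac{|\omega\cdot x|^{-1-\mu}\,|\omega_j|^{\beta+\mu}}{\Psi(\omega)}\,\dd\vartheta ,
\end{equation}
and let $G(\mu)$ be the $3\times3$ matrix with entries $G_{ji}(\mu)=U_j(\mu;e_i)$. For $\{i,j,l\}=\{1,2,3\}$, put
\[
\Psi_{ji}(q)=c_j+c_i|q|^\alpha+c_l|1+q|^\alpha .
\]

\begin{lemma}\label{l:G}
\begin{enumerate}
\item[(i)] The matrix $G$ extends analytically to $-\alpha<\Re\mu<\alpha$, apart from a simple pole at $0$. For $0<\Re\mu<\alpha$ and $i\neq j$,
\begin{equation}\label{e:Gexplicit}
G_{jj}=\int_\RR\frac{\dd q}{\Psi_{ji}(q)},\qquad
G_{ji}(\mu)=\int_0^\infty\Bigl(\frac1{\Psi_{ji}(q)}+\frac1{\Psi_{ji}(-q)}-\frac2{\Psi_{ji}(0)}\Bigr)\frac{\dd q}{q^{1+\mu}} .
\end{equation}
\item[(ii)] The limits $\lim_{\mu\to0}\mu G(\mu)$ and $\lim_{\mu\uparrow\alpha}(\alpha-\mu)G(\mu)$ are invertible matrices.
\item[(iii)] For each $i$, we have $\sum_jc_jG_{ji}(1)=0$.
\end{enumerate}
\end{lemma}

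\begin{proof}
The formula for $G_{jj}$ is immediate from \eqref{e:U}. Let $c=c_1+c_2+c_3$ and $k_{ji}(q)=1/\Psi_{ji}(q)+1/\Psi_{ji}(-q)$. Then
\[
k_{ji}(q)=\frac2{c-c_i}-\frac{2c_i}{(c-c_i)^2}\,q^\alpha+O(q^2),\qquad q\downarrow0 .
\]
For $i\ne j$ and $-\alpha<\Re\mu<0$, the definition gives
\[
G_{ji}(\mu)=\int_0^1\frac{k_{ji}(q)-k_{ji}(0)}{q^{1+\mu}}\,\dd q-\frac{k_{ji}(0)}\mu+\int_1^\infty\frac{k_{ji}(q)}{q^{1+\mu}}\,\dd q .
\]
The right-hand side provides the continuation, and (i) follows.

The two limits in (ii) have zero diagonal, and their off-diagonal entries are $-2/(c-c_i)$ and $-2c_i/(c-c_i)^2$ respectively. Each is therefore the product of $J-I$, where $J$ is the matrix of ones, with an invertible diagonal matrix. Since $J-I$ is invertible, (ii) holds.

For (iii), let $\lambda=\beta+\mu$ and apply \eqref{e:polar} to the line $\{\xi_i=1\}$. For $-\alpha<\Re\mu<0$ this gives
\[
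\sum_jc_jG_{ji}(\mu)=\int_\RR r_\lambda(q)\,\dd q,\qquad
r_\lambda(q)=\frac{c_i+c_j|q|^\lambda+c_l|1+q|^\lambda}{c_i+c_j|q|^\alpha+c_l|1+q|^\alpha},
\]
where, in $r_\lambda$, the indices $j,l$ are those different from $i$. As $q\to\infty$, we have $r_\lambda(q)+r_\lambda(-q)-2q^{\mu-1}=O(q^{\Re\lambda-2\alpha}+q^{-\alpha})$. Hence the continuation of the integral to $\Re\mu<\alpha$ is
\[
\int_{-1}^1r_\lambda(q)\,\dd q+\int_1^\infty\bigl(r_\lambda(q)+r_\lambda(-q)-2q^{\mu-1}\bigr)\,\dd q-\frac2\mu .
\]
At $\mu=1$ we have $r_\lambda\equiv1$, and this expression vanishes.
\end{proof}

By part (iii), the function
\begin{equation}\label{e:Delta}
\Delta(\mu)=\frac{\det G(\mu)}{\mu-1}
\end{equation}
is analytic in the strip $0<\Re\mu<\alpha$.

\subsection{The Mellin transform of the collision position}

Let $R$ be the distance, at time $T$, from the colliding pair to the remaining particle. Thus $Y_T=\pm Re_j$ on $\{T=T_j\}$. We write $\MM(\mu;x)$ for the column vector with entries
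\[
\MM_j(\mu;x)=\EE_x\bigl[R^{-1-\mu};\,T=T_j\bigr].
\]

\begin{proposition}\label{p:mellin}
Let $x\in\OO$. Then $\PP_x(R=0)=0$, and
\begin{equation}\label{e:system}
G(\mu)\,\MM(\mu;x)=U(\mu;x),\qquad -\alpha<\Re\mu<-1 .
\end{equation}
\end{proposition}

Since $\det G$ is not identically zero, by Lemma \ref{l:G}(ii), this determines the joint law of $R$ and the colliding pair.

\begin{proof}
As $\alpha>1$, the function $u_j(x)=\int_{\{\xi_j=1\}}e^{\iu\xi\cdot x}/\Psi(\xi)$ is bounded and continuous. We claim that
\begin{equation}\label{e:harm}
u_j(px)=\EE_x[u_j(pY_T)],\qquad p>0 .
\end{equation}
By scaling and relabelling, we may take $p=1$ and $j=1$. Let $\varphi$ be an even, smooth probability density supported in $[-1,1]$, with Fourier transform $\hat\varphi$, and set
\[
u^\eps(x)=e^{\iu x_1}\int_\RR\frac{e^{\iu qx_2}\,\hat\varphi(\eps q)}{\Psi(1,q)}\,\dd q .
\]
This function is smooth with bounded derivatives, and it converges uniformly to $u_1$ as $\eps\downarrow0$. The generator of $Y$ multiplies $e^{\iu\xi\cdot x}$ by $-\Psi(\xi)$. It therefore maps $u^\eps$ to $-2\pi e^{\iu x_1}\eps^{-1}\varphi(x_2/\eps)$, which vanishes where $d(x)>\eps$. It follows that $u^\eps(x)=\EE_x[u^\eps(Y_{S_\eps})]$, where $S_\eps=\inf\{t:d(Y_t)\le\eps\}\le T<\infty$. By quasi-left-continuity, $S_\eps\uparrow T$ and $Y_{S_\eps}\to Y_T$ almost surely. This proves \eqref{e:harm}.

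As $p\to\infty$, the Riemann--Lebesgue lemma gives $u_j(pz)\to0$ for $z\notin\ell_j$, while $u_j(pye_j)=G_{jj}e^{\iu py}$. Taking Ces\`aro means in $p$ in \eqref{e:harm}, we obtain $G_{jj}\PP_x(Y_T=0)=0$. In particular, only one pair collides at time $T$.

Now subtract the real part of \eqref{e:harm} from $u_j(0)$:
\[
\int_{\{\xi_j=1\}}\frac{1-\cos(p\,\xi\cdot x)}{\Psi(\xi)}=\EE_x\int_{\{\xi_j=1\}}\frac{1-\cos(p\,\xi\cdot Y_T)}{\Psi(\xi)} .
\]
Let $s=-1-\mu\in(0,\beta)$, and integrate against $p^{-1-s}\,\dd p$. The integral $\int_0^\infty(1-\cos py)p^{-1-s}\,\dd p$ is a positive constant times $|y|^s$, so Tonelli's theorem gives $U_j(\mu;x)=\EE_x[U_j(\mu;Y_T)]$. Since $U_j(\mu;\pm Re_i)=R^{-1-\mu}G_{ji}(\mu)$, this is \eqref{e:system} for real $\mu$. The entries of $G(\mu)$ are positive there, so $\MM(\mu;x)$ is finite, and the identity extends to the strip by analyticity.
\end{proof}

We shall need negative moments of $R$, and for these it is convenient to average over the starting point. For $n\in\mathbb Z$, let
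\[
V^n(\mu)=\int_0^{2\pi}e^{2\iu n\phi}\,\MM(\mu;\omega(\phi))\,\dd\phi .
\]
By \eqref{e:U}, \eqref{e:system} and Fubini's theorem, for $-\alpha<\Re\mu<-1$,
\begin{equation}\label{e:GVB}
G(\mu)V^n(\mu)=B^n(\mu),\qquad
B^n_j(\mu):=a_n(\mu)\int_0^\pi e^{2\iu n\vartheta}\,\frac{|\omega_j|^{\beta+\mu}}{\Psi(\omega)}\,\dd\vartheta ,
\end{equation}
where, by \cite[3.631.9]{GR},
\[
a_n(\mu)=\int_0^{2\pi}|\cos\phi|^{-1-\mu}\cos(2n\phi)\,\dd\phi
=\frac{2^{2+\mu}\pi\,\Gamma(-\mu)}{\Gamma(\frac{1-\mu}2+n)\,\Gamma(\frac{1-\mu}2-n)} .
\]
In the strip $-\alpha<\Re\mu<2$, each $a_n$ is analytic apart from a simple pole at $0$. On $(0,2)$, the function $a_0$ has a single zero, which is simple and lies at $1$, and the functions $a_n$ with $n\neq0$ have no zeros.

The entries of $V^0$ are Mellin transforms of positive measures, and $|V^n_j(\mu)|\le V^0_j(\Re\mu)$. We define
\[
\mu^*=\sup\{\mu>-\alpha: V^0(\mu)\text{ is finite}\}.
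\]
Then every $V^n$ is analytic in $-\alpha<\Re\mu<\mu^*$.

\subsection{The killed semigroup}

We work with the weights $W_{a,b}(x)=d(x)^a(1+|x|)^b$. In the next estimate, $a+b$ is allowed to exceed $\alpha$. This is possible because a large jump of one particle leaves the distance between the other two unchanged.

\begin{lemma}\label{l:weight}
If $0\le a\le b<\alpha$, then $\EE_x[W_{a,b}(Y_1)]$ is locally bounded in $x$, and
\[
\EE_x[W_{a,b}(Y_1);\,T>1]\le C\,(1\wedge d(x))^\beta\,(1+d(x))^a\,(1+|x|)^b,\qquad x\in\OO .
\]
\end{lemma}

\begin{proof}
Let $\langle y\rangle=(1+y^2)^{1/2}$ and $Z_t=\prod_j\langle X^j_t-X^j_0\rangle^b$. Let $r_1\ge r_2\ge r_3$ be the numbers $\langle X_1^j-X_0^j\rangle$ in decreasing order, and put $\rho=1+|x|$.

If $r_1\le\rho$, then $d(Y_1)\le C(1+d(x))r_1$ and $1+|Y_1|\le C\rho$. If $r_1>\rho$, then $1+|Y_1|\le Cr_1$, and by considering the two particles which moved least we get $d(Y_1)\le C\rho r_2$. Since $a\le b$, in both cases
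\begin{equation}\label{e:pointwise}
W_{a,b}(Y_1)\le C(1+d(x))^a(1+|x|)^b\,Z_1 .
\end{equation}
By independence and $b<\alpha$, the function $t\mapsto\EE Z_t$ is locally bounded. This gives the first claim.

The function $f=\langle\cdot\rangle^b$ has a bounded second derivative and satisfies $f(y+z)\le Cf(y)f(z)$. Hence the generator of $X^j$ maps it to a function bounded in modulus by $Cf$. Put $m(t)=\EE_x[Z_t;T>t]$. It\^o's formula, localisation and Fatou's lemma give $\EE_x[Z_{t\wedge T}]\le1+C\int_0^tm(s)\,\dd s$. As $Z\ge1$, we deduce that
\[
m(t)\le\PP_x(T>t)+C\int_0^tm(s)\,\dd s .
\]
By Gronwall's lemma and \eqref{e:pair},
\[
m(1)\le\PP_x(T>1)+C\int_0^1\PP_x(T>s)\,\dd s\le C(1\wedge d(x))^\beta .
\]
Together with \eqref{e:pointwise}, this completes the proof.
\end{proof}

Now fix
\begin{equation}\label{e:ab}
0<a<\beta\le b<\alpha ,
\end{equation}
and write $W=W_{a,b}$. Let $\BB$ be the Banach lattice of complex Borel functions on $\OO$ for which $\|f\|=\sup|f|/W$ is finite. For $\tau\ge2$, define
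\[
Q_\tau f(x)=\EE_x\bigl[f(\tau^{-1/\alpha}Y_{\tau-1});\,T>\tau-1\bigr].
\]
Scaling and the Markov property show that $Q_\tau Q_\sigma=Q_{\tau\sigma}$.

\begin{lemma}\label{l:Q}
The following hold, with $C$ independent of $\tau$.
\begin{enumerate}
\item[(i)] $\|Q_\tau\|\le C\tau^{-a/\alpha}$.
\item[(ii)] There is a compact set $S_\tau\subset\OO$ outside which $Q_\tau W\le C\tau^{-(a+b)/\alpha}W$.
\item[(iii)] The family $\{Q_\tau f:\|f\|\le1\}$ is equicontinuous on compact subsets of $\OO$.
\item[(iv)] For each $x\in\OO$, the measure $Q_2(x,\cdot)$ is equivalent to Lebesgue measure on $\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varsigma=(\tau-1)^{1/\alpha}\ge1$. By scaling and Lemma \ref{l:weight},
\[
\frac{Q_\tau W(x)}{W(x)}\le C\,(1\wedge d(x))^{\beta-a}\,\varsigma^{-a}\Bigl(\frac{1+|x|/\varsigma}{1+|x|}\Bigr)^b .
\]
This gives (i). The right-hand side is at most $C\varsigma^{-a-b}$ if $|x|\ge\varsigma$ or if $d(x)^{\beta-a}\le\varsigma^{-b}$, which gives (ii).

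For (iii), apply Lemma \ref{l:weight} with a slightly larger value of $b$. It shows that the part of $f$ outside a large ball makes a uniformly small contribution on compact sets, so we may assume that $|f|\le1$. For $0<\eps<t$, write $\tilde f(z)=\EE_z[f(Y_{t-\eps});T>t-\eps]$. Then
\[
\bigl|\EE_x[f(Y_t);T>t]-\EE_x[\tilde f(Y_\eps)]\bigr|\le\PP_x(T\le\eps).
\]
The right-hand side tends to zero with $\eps$, uniformly on compact subsets of $\OO$. Since $Y_\eps$ has a density, the functions $x\mapsto\EE_x[\tilde f(Y_\eps)]$ with $|\tilde f|\le1$ are equicontinuous. This proves (iii).

For (iv), absolute continuity is clear. Let $H\subset\OO$ have positive measure. Choose a density point $z\in H$ with $z_1\ne x_1$, $z_2\ne x_2$ and $(z_1,x_2)\in\OO$. Fix a small $\eps>0$, and call a jump large if its modulus exceeds $\eps$. Consider the event that, during $[0,1]$, each particle moves by at most $\eps$ apart from its large jumps, $X^3$ has no large jump, and $X^1$ and $X^2$ have one each, in that order. This event has positive probability. Given the rest of the path, the two large jumps have a positive joint density on $\{|y|>\eps\}^2$. So, with positive probability, the event occurs and $Y_1$ lies in $H$ within distance $\eps$ of $z$. The path then stays within $C\eps$ of the three points $x$, $(z_1,x_2)$ and $z$, and hence $T>1$.
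\end{proof}

Define $\gamma=\gamma(a,b)$ by requiring that the spectral radius of $Q_2$ be $2^{-\gamma}$. By Lemma \ref{l:Q}(i), we have $\gamma\in[a/\alpha,\infty]$, and $\|Q_\tau\|=O(\tau^{-\gamma'})$ for each $\gamma'<\gamma$.

\begin{proposition}\label{p:PF}
Suppose that $\alpha\gamma<a+b$. Then there exist $\eps>0$ and a continuous, strictly positive function $h\in\BB$ with $Q_\tau h=\tau^{-\gamma}h$ for all $\tau\ge2$. Moreover, if $f$ is a strictly positive Borel function with $Q_2f\in\BB$, then for some $C_f>0$,
\[
\|\tau^\gamma Q_\tau f-C_fh\|=O(\tau^{-\eps}),\qquad\tau\to\infty .
\]
\end{proposition}

\begin{proof}
This is a Perron--Frobenius argument. Write $Q=Q_2$ and $r=2^{-\gamma}$. By Lemma \ref{l:Q}(iii) and the Arzel\`a--Ascoli theorem, $\mathbf 1_{S_\tau}Q_\tau$ is a compact operator. Applying part (ii) with $\tau=2^n$, we see that the essential spectral radius of $Q$ is at most $2^{-(a+b)/\alpha}$, which is less than $r$.

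The spectral radius of a positive operator belongs to its spectrum \cite[V.4.1]{Sch}. So $r$ is a pole of the resolvent, of some order $m$. The operator $\Pi=\lim_{z\downarrow r}(z-r)^m(z-Q)^{-1}$ is positive and non-zero, and $Q\Pi=\Pi Q=r\Pi$. Put $h=\Pi W$. It is a non-zero, non-negative eigenfunction, so it is continuous and strictly positive by Lemma \ref{l:Q}(iii) and (iv).

Fix $x_0\in\OO$ and set $\pi(f)=\Pi f(x_0)$. Take $\tau=2^n$ so large that the factor $C\tau^{-(a+b)/\alpha}$ in Lemma \ref{l:Q}(ii) is less than $r^n$. Since $\pi(Q_\tau W)=r^n\pi(W)>0$, we must have $\pi(\mathbf 1_{S_\tau})>0$. If $f\in\BB$ is non-negative and not almost everywhere zero, then $Qf$ is bounded below by a positive constant on $S_\tau$, and so $\pi(f)=\pi(Qf)/r>0$. In particular $\pi(h)>0$. Thus $\Pi^2\ne0$, which forces $m=1$.

Suppose that $Qf=zf$ with $|z|=r$ and $f\ne0$. The function $Q|f|-r|f|$ is continuous, non-negative and annihilated by $\pi$, so it vanishes. By Lemma \ref{l:Q}(iv), $f$ has constant argument and no zeros. Hence $z=r$. Applying the same conclusion to $f-f(x_0)h/h(x_0)$ shows that $f$ is a multiple of $h$. Therefore $r$ is a simple eigenvalue, the rest of the spectrum lies in a smaller disc, and $r^{-n}Q^n$ converges to $\Pi$ in norm at a geometric rate.

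Since $Q_\sigma$ commutes with $Q$, we have $Q_\sigma h=\chi(\sigma)h$, where $\chi$ is positive, bounded and multiplicative on $[2,\infty)$, and $\chi(2)=r$. It follows that $\chi(\sigma)=\sigma^{-\gamma}$. Finally, write $\tau=2^{n+1}\sigma$ with $\sigma\in[2,4)$, and use $Q_\tau f=Q_\sigma Q^n(Qf)$.
\end{proof}

\subsection{The first collision time}

We can now state the main result. Recall that $\Delta$ is given by \eqref{e:Gexplicit} and \eqref{e:Delta}.

\begin{theorem}\label{t:main}
Let $\alpha\in(1,2)$ and $c_1,c_2,c_3>0$. The function $\Delta$ has a smallest zero $\mu_0$ in $(0,\alpha)$. Put
\[
\theta=\frac{\alpha-1+\mu_0}{\alpha}.
\]
There exist $\eps>0$ and a continuous function $h\colon\OO\to(0,\infty)$ such that, locally uniformly in $x\in\OO$,
\[
\PP_x(T>t)=h(x)\,t^{-\theta}\bigl(1+O(t^{-\eps})\bigr),\qquad t\to\infty .
\]
The function $h$ is homogeneous of degree $\alpha\theta$, and $\EE_x[h(Y_t);T>t]=h(x)$ for all $t>0$.
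\end{theorem}

Two lemmas are needed. The first uses time reversal to relate long survival to collisions at which the third particle is close. The second locates $\mu^*$.

\begin{lemma}\label{l:link}
For $a,b$ as in \eqref{e:ab}, we have $\mu^*\ge\min(\alpha,\alpha\gamma-\beta)$. If $\alpha\gamma<a+b$, then $\mu^*\le\alpha\gamma-\beta$.
\end{lemma}

\begin{proof}
Let $-1<\mu<\alpha$ and $g(x)=|x|^{\mu-1}$. Polar coordinates and scaling give
\[
\Sigma:=\int_\OO g(x)\,\PP_x(1\le|Y_T|\le2)\,\dd x=\frac{2^{1+\mu}-1}{1+\mu}\int_0^{2\pi}\EE_{\omega(\phi)}\bigl[|Y_T|^{-1-\mu}\bigr]\,\dd\phi .
\]
As $R\le|Y_T|\le\sqrt2R$, the vector $V^0(\mu)$ is finite if and only if $\Sigma<\infty$.

Put $F(z)=\PP_z(T\le1,\ 1\le|Y_T|\le2)$. By the Markov property,
\[
\PP_x(1\le|Y_T|\le2)=\sum_{n\ge0}\EE_x[F(Y_n);T>n].
\]
The killed semigroup is symmetric with respect to Lebesgue measure, by Hunt's switching identity \cite[Theorem II.5]{Ber}. Therefore
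\begin{equation}\label{e:Sigma}
\Sigma=\sum_{n\ge0}\int_\OO F(z)\,\EE_z[g(Y_n);T>n]\,\dd z ,
\end{equation}
and, for $n\ge1$,
\begin{equation}\label{e:terms}
\EE_z[g(Y_n);T>n]=(n+1)^{(\mu-1)/\alpha}\,Q_{n+1}g(z).
\end{equation}
Since $\Sigma>0$, the function $F$ is not almost everywhere zero.

With positive probability, $Y$ stays within distance $1$ of $Y_T$ throughout $[T,T+1]$. The strong Markov property thus gives $F(z)\le C\,\PP_z(|Y_1|\le3)$. By symmetry, for any Borel function $H\ge0$,
\[
\int F(z)H(z)\,\dd z\le C\int_{|x|\le3}\EE_x[H(Y_1)]\,\dd x .
\]
Lemma \ref{l:weight} now shows that $\int FW<\infty$. The same bound shows that each term of \eqref{e:Sigma} is finite, because $Y_t$ has a bounded density and moments of all positive orders below $\alpha$.

Next, $Q_2g\in\BB$. For $\mu\ge1$, this follows from Lemma \ref{l:weight} with the exponents $(0,\mu-1)$. For $\mu<1$, it follows from \eqref{e:pair} and the bound
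\[
\EE_x[g(Y_1);T>1]\le\PP_x(T>1/2)\,\sup_z\EE_z[g(Y_{1/2})].
\]
Consequently $\|Q_\tau g\|=O(\tau^{-\gamma'})$ for every $\gamma'<\gamma$. By \eqref{e:terms}, the series \eqref{e:Sigma} converges when $(\mu-1)/\alpha-\gamma<-1$, that is, when $\mu<\alpha\gamma-\beta$. This proves the first claim.

If $\alpha\gamma<a+b$, then $\mu=\alpha\gamma-\beta$ lies in $(-1,\alpha)$. For this $\mu$, Proposition \ref{p:PF} shows that \eqref{e:terms} is asymptotic to $C_gh(z)/n$. Hence $\Sigma=\infty$.
\end{proof}

\begin{lemma}\label{l:zero}
The number $\mu^*$ lies in $(0,\alpha)$, and it is the smallest zero of $\Delta$ in this interval.
\end{lemma}

\begin{proof}
Since $\alpha\gamma\ge a$, letting $a\uparrow\beta$ in Lemma \ref{l:link} gives $\mu^*\ge0$. By analytic continuation, \eqref{e:GVB} holds for $-\alpha<\Re\mu<\min(\mu^*,\alpha)$, $\mu\neq0$. We use Landau's theorem \cite[Theorem II.5b]{Wid}: the Mellin transform of a positive measure is singular at each finite real endpoint of its strip of convergence. Thus, if $\mu^*$ is finite, $V^0$ has no analytic continuation to a neighbourhood of $\mu^*$.

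By Lemma \ref{l:G}(ii), $G^{-1}B^0=(\mu G)^{-1}(\mu B^0)$ is analytic at $0$. Hence $\mu^*>0$. If $\mu^*\ge\alpha$, the same lemma gives $V^0(\mu)=G(\mu)^{-1}B^0(\mu)\to0$ as $\mu\uparrow\alpha$. This contradicts Fatou's lemma, since $R^{-1-\alpha}>0$. Hence $\mu^*<\alpha$.

We now remove the zero at $1$. Let $\tilde G$ and $\tilde B^n$ be obtained from $G$ and $B^n$ by replacing the third row with $(\mu-1)^{-1}\sum_jc_j\,(\text{row }j)$. We have
\[
\sum_jc_jB^n_j(1)=a_n(1)\int_0^\pi e^{2\iu n\vartheta}\,\dd\vartheta=0\qquad\text{for all }n .
\]
Together with Lemma \ref{l:G}(iii), this shows that $\tilde G$ and $\tilde B^n$ are analytic in $0<\Re\mu<\alpha$. Moreover,
\[
\det\tilde G=c_3\Delta,\qquad\text{and}\qquad\tilde GV^n=\tilde B^n\quad\text{for }0<\Re\mu<\mu^* .
\]
If $\Delta(\mu^*)\ne0$, then $\tilde G^{-1}\tilde B^0$ would continue $V^0$ across $\mu^*$. Therefore $\Delta(\mu^*)=0$.

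It remains to show that $\tilde G(\mu)$ is invertible for $\mu\in(0,\mu^*)$. Its range contains every $\tilde B^n(\mu)$, so it is enough to prove that these vectors span $\mathbb C^3$.

For $\lambda>0$, the three functions $|\omega_j|^\lambda$ are linearly independent. Indeed, evaluating a relation $\sum_jz_j|\omega_j|^\lambda=0$ at a point where $\omega_l=0$ gives $z_i+z_j=0$. This holds for each pair $i\neq j$, so $z=0$.

If $\mu\ne1$, we may work with $B^n$ in place of $\tilde B^n$. Suppose that $\sum_jz_jB^n_j(\mu)=0$ for all $n$. No $a_n(\mu)$ vanishes, so all Fourier coefficients of the continuous $\pi$-periodic function $\sum_jz_j|\omega_j|^{\beta+\mu}/\Psi(\omega)$ are zero. Hence $z=0$.

If $\mu=1$, suppose that $\sum_jz_j\tilde B^n_j(1)=0$ for all $n$. Since $\tilde B^0(1)=(0,0,\pi a_0'(1))^{\mathsf T}$ and $a_0'(1)\neq0$, we get $z_3=0$. The relations for $n\ne0$ then show that $z_1|\omega_1|^\alpha+z_2|\omega_2|^\alpha$ is a constant multiple of $\Psi(\omega)$. By linear independence and $c_3>0$, the constant is zero, and so $z=0$.
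\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:zero}, $\mu_0$ exists and equals $\mu^*$. As $\mu^*<\alpha$, we can choose $a$ and $b$ as in \eqref{e:ab} with $a+b>\beta+\mu^*$. The first part of Lemma \ref{l:link} gives $\alpha\gamma\le\beta+\mu^*<a+b$. The second part then gives $\alpha\gamma=\beta+\mu^*$, so that $\gamma=\theta$.

Apply Proposition \ref{p:PF} to $f=1$, for which $Q_2f\in\BB$ by \eqref{e:pair}, and normalise $h$ so that $C_f=1$. Since $\PP_x(T>t)=Q_{t+1}1(x)$, the asymptotic formula follows. By scaling, the limit $h(x)=\lim_{t\to\infty}t^\theta\PP_x(T>t)$ is homogeneous of degree $\alpha\theta$. Hence, for $t\ge1$,
\[
\EE_x[h(Y_t);T>t]=(1+t)^\theta Q_{1+t}h(x)=h(x),
\]
and scaling extends this to all $t>0$.
\end{proof}

\begin{remark}
The theorem implies that $1-1/\alpha<\theta<2-1/\alpha$ for all speeds. The lower bound is the two-particle exponent. Heuristically, the upper bound is the cost of the strategy in which one particle escapes by a single large jump while the other two avoid each other.

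We do not obtain a formula for $h$, and we do not treat asymmetric particles. With four or more particles, the collision set is no longer a union of rays, and the reduction to a finite matrix is lost.
\end{remark}

\section{Applications}\label{s:app}

In the first two subsections the speeds are equal to one, and we use the notation of section \ref{s:equal}.

\subsection{The mean collision time}

For two stable particles the mean collision time is always infinite, while for three identical Brownian particles it is finite. For three stable particles, the answer depends on $\alpha$.

\begin{corollary}
For $x\in\OO$, we have $\EE_x[T]<\infty$ if and only if
\[
\int_0^\infty k(q)\,\frac{\log q}{q^2}\,\dd q>0 .
\]
This holds when $\alpha$ is close to $2$, and fails when $\alpha$ is close to $1$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:equal}, the mean is finite if and only if $\theta>1$, that is, $\mu_0>1$. By Lemma \ref{l:K}, this is equivalent to $K'(1)<0$, which is the stated condition. The last assertion follows from Proposition \ref{p:ends} below.
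\end{proof}

\subsection{The exponent near $\alpha=1$ and $\alpha=2$}

The exponent tends to Fisher's value as $\alpha\uparrow2$, but it does so with infinite slope.

\begin{proposition}\label{p:ends}
We have
\begin{align*}
\theta&=3(\alpha-1)-6(\alpha-1)^2+O\bigl((\alpha-1)^3\bigr),&&\alpha\downarrow1,\\
\theta&=\frac32-\frac{1+o(1)}2\Bigl(\frac{3\sqrt3}{\pi}\,(2-\alpha)\Bigr)^{1/2},&&\alpha\uparrow2 .
\end{align*}
\end{proposition}

\begin{proof}
Let $\beta=\alpha-1\downarrow0$. Using $E(q)=E(-1-q)$, we can write
\[
A=\int_{-1}^0\frac{\dd q}{E(q)}+\frac1\beta+\int_0^\infty\frac{(1+q)^\alpha-1-q^\alpha}{E(q)\,(1+q)^\alpha}\,\dd q=\frac1\beta+\frac12+O(\beta),
\]
since the numerator in the last integral is at most $C\beta(1+q)^\beta\log(2+q)$. Also,
\[
K(\mu)-\frac1\mu=\int_0^1\frac{k(q)}{q^{1+\mu}}\,\dd q+\int_1^\infty\frac{k(q)-1}{q^{1+\mu}}\,\dd q ,
\]
and the right-hand side is Lipschitz in $(\alpha,\mu)$ near $(1,0)$. At $\alpha=1$ we have $k(q)=q/(2+2q)$ for $q<1$, and $k(q)-1=-1/(2+2q)-1/(2q)$ for $q>1$. The value at $(1,0)$ is therefore $-1/2$. The equation $2K(\mu)=A$ becomes
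\[
\frac2\mu=\frac1\beta+\frac32+O(\beta+\mu).
\]
It has a root $2\beta-3\beta^2+O(\beta^3)$, which must be $\mu_0$. This gives the first expansion.

At $\alpha=2$, we have $A=\pi/\sqrt3$ and $k(q)=q^4/(1+q^2+q^4)$. The corresponding function $K_2$ is strictly convex on $(0,4)$ and symmetric about $2$, so it decreases on $(0,2]$. Its values include
\[
K_2(1)=\frac\pi{2\sqrt3},\qquad K_2(2)=\frac\pi{3\sqrt3}.
\]
For fixed $\mu\in(1,2)$, it follows that $2K(\mu)<A$ when $\alpha$ is near $2$. Hence $\mu_0\to2$.

Put $\eta=2-\alpha$ and $\delta=\alpha-\mu_0$. Uniformly in $\alpha\in[3/2,2]$, we have $k(q)=q^\alpha/2-\alpha q^2/4+O(q^3)$ on $(0,1)$. Integrating the first two terms over $(0,1)$, and applying dominated convergence to the rest, we find that
\[
\frac A2=K(\mu_0)=\frac1{2\delta}-\frac{\alpha}{4(\delta+\eta)}+K_2(2)+o(1)
=\frac{\eta(2+\delta)}{4\delta(\delta+\eta)}+K_2(2)+o(1).
\]
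Thus $\delta(\delta+\eta)\sim3\sqrt3\,\eta/\pi$, and so $\delta\sim(3\sqrt3\,\eta/\pi)^{1/2}$. Since $\theta=(2\alpha-1-\delta)/\alpha$, the second expansion follows.
\end{proof}

\subsection{The capture of one particle by two}

We return to arbitrary speeds. Regard $X^3$ as a prey which is captured on meeting either of the predators $X^1$ and $X^2$, and let the predators ignore each other. The capture time is $T'=T_1\wedge T_2$. For identical Brownian particles, its tail exponent is $3/4$; see \cite{BG,KR}.

\begin{theorem}
The function $G_{11}G_{22}-G_{12}(\mu)G_{21}(\mu)$ has a smallest zero $\mu'$ in $(0,1)$. If $x_1x_2\ne0$, then there is a constant $h'(x)\in(0,\infty)$ such that
\[
\PP_x(T'>t)\sim h'(x)\,t^{-(\alpha-1+\mu')/\alpha},\qquad t\to\infty .
\]
In particular, the mean capture time is infinite.
\end{theorem}

\begin{proof}
We repeat section \ref{s:general} with $T'$ in place of $T$ and with $d(x)=|x_1|\wedge|x_2|$. All vectors and matrices are restricted to the indices $1,2$, and \eqref{e:ab} is replaced by $0<a<\beta$, $0<b<1$.

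The proof of Proposition \ref{p:mellin} is unchanged, and the limit of $\mu G(\mu)$ at $0$ is still invertible. Lemma \ref{l:weight} holds whenever $a,b\ge0$ and $a+b<\alpha$. Indeed, $d(Y_1)\le C(1+d(x))r_1$ and $1+|Y_1|\le C(1+|x|)r_1$, so \eqref{e:pointwise} holds with the exponent $a+b$ in the definition of $Z$. Lemma \ref{l:Q} and Proposition \ref{p:PF} then follow as before. Restricting to $\mu<1$ in the proof of Lemma \ref{l:link}, we get $\mu^*\ge\min(1,\alpha\gamma-\beta)$, and $\mu^*\le\alpha\gamma-\beta$ when $\alpha\gamma<a+b$. As before, $\mu^*>0$.

The one new point is that $\mu^*<1$. The last paragraph of the proof of Lemma \ref{l:zero} shows that the vectors $B^n(1)$, $n\ne0$, span $\mathbb C^2$. So we can choose $n_1,n_2$ for which the matrix $(B^{n_1},B^{n_2})$ has a bounded inverse near $\mu=1$. If $\mu^*\ge1$, then for $\mu$ slightly less than $1$, equation \eqref{e:GVB} gives
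\[
G^{-1}=(V^{n_1},V^{n_2})(B^{n_1},B^{n_2})^{-1},\qquad\text{so that}\qquad\|G^{-1}\|\le C|V^0| .
\]
Hence $|V^0|=|G^{-1}B^0|\le C|V^0|\,|B^0|$. This is impossible, because $B^0(\mu)\to0$ as $\mu\uparrow1$.

For $\mu\in(0,1)$, the vectors $B^n(\mu)$ span $\mathbb C^2$, so $\det G$ has no zero in $(0,\mu^*)$. Landau's theorem gives $\det G(\mu^*)=0$, and thus $\mu^*=\mu'$. Finally, choose $a$ and $b$ with $a+b>\beta+\mu'$, and conclude as in the proof of Theorem \ref{t:main}.
\end{proof}

With equal speeds, $\mu'$ is the unique root of $K(\mu)=A$ in $(0,1)$. Since $K_2(1/2)=\pi/\sqrt3$, it tends to $1/2$ as $\alpha\uparrow2$, and the Brownian exponent $3/4$ is recovered.

\end{document}
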